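# Positive In-Medium Spectral Functions from Self-Consistent Renormalization Group Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct self-consistent Functional Renormalization Group (FRG) flows for the meson two-point functions of the quark-meson model at finite temperature and density. Given a regular effective potential, we prove that they have unique global solutions with non-negative, normalized spectral functions and no complex poles. The main scheme consists of two ordinary differential equations per frequency. It dresses both the loop denominators and the $\sigma\pi\pi$ vertex. It is thermodynamically consistent, has a Goldstone pole at real frequency, yields parity doubling, and is exact at one loop and at large $N$. For a second scheme, which feeds the complete thermal spectral functions back into the loops, we prove that the self-consistency iteration converges at any coupling.

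## 1. Introduction

Spectral functions show which excitations survive in hot and dense matter and how they respond to the restoration of chiral symmetry. Any approximation to them should respect a few exact constraints. The propagator may be singular only at real frequencies, its spectral weight must be non-negative and normalized, and its static limit must agree with thermodynamics.

Wambach, Tripolt, Strodthoff and von Smekal [1,2] met the last requirement by continuing FRG flows to real frequencies, with lines and vertices taken from the local potential approximation (LPA). The other requirements are not guaranteed in that scheme. Negative spectral weight is reported in [2], where the feedback of the two-point functions into the flow is left for future work.

Such feedback has since been achieved in the vacuum [3,4,5]. The recent quark-meson calculation of Kockler et al. [6] dresses the lines and resums a four-pion vertex. It is restricted to $T=\mu=0$, assumes the absence of complex poles, and tests this assumption numerically. Thermal flows have been solved numerically without full self-consistency [7], and on the closed time path for scalar models [8]. Truncated flows are known to inherit the causality relations among Keldysh components [9]. We know of no proof that a self-consistent truncation has a global solution with positive spectral weight.

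Here we give this proof, at any $T>0$ and $\mu$, for two truncations. The main one takes its vertices from field derivatives of two-point functions, an idea due to Blaizot, Méndez-Galain and Wschebor [10]. That method and its relatives are exact at large $N$, and have given spectral functions by Padé continuation [11]. Our new step is to write the dressed loop as the stationary value of a quadratic form, a structure borrowed from the Riccati equations of stochastic control [12]. It plays the role that completed squares of diagrams play in many-body perturbation theory [13]. As in [1], the external spatial momentum is zero.

## 2. The Functional Renormalization Group

### 2.1 Effective potential

Consider a sigma meson and $n=N-1$ pions. We denote the modulus of the field by $\phi$ and derivatives with respect to it by primes. With a sharp cutoff on spatial momenta [14], the LPA flow is

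$$-\partial_kU_k=\nu\,[f(E_\sigma)+nf(E_\pi)],\qquad \nu=\frac{k^2}{2\pi^2},\qquad f(E)=T\ln\Big(2\sinh\frac{E}{2T}\Big).\tag{1}$$

The masses, energies and cubic couplings are

$$m_\sigma^2=U_k'',\quad m_\pi^2=\frac{U_k'}{\phi},\quad E_i^2=k^2+m_i^2,\quad g_\sigma=U_k''',\quad g=\frac{m_\sigma^2-m_\pi^2}{\phi}.$$

The flow runs from $\Lambda$ to an infrared scale $k_0>0$. The physical field $\sigma_0>0$ minimizes $U_{k_0}-c\phi$, so that $m_\pi^2=c/\sigma_0$ and $m_\sigma^2\ge0$ there.

As in [1], the potential is an input. Our only assumption is the following.

**(A)** $U_k(\phi)$ is smooth and even in $\phi$, and $E_\sigma^2,E_\pi^2>0$, on a compact region of the $(k,\phi)$ plane containing the line $\phi=\sigma_0$ and the curve (7) below.

Throughout, $K$ stands for finite constants that do not depend on the frequency unless stated otherwise.

### 2.2 Loop functions

Let $s=p_0^2$ be the squared Euclidean frequency. Retarded functions are obtained at $s=-(\omega+i0)^2$. The tadpole of one momentum shell is $C_i=[1+2n_B(E_i)]/2E_i$, and its bubble is

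$$b_{ij}(s)=\frac{W_+}{s+\Omega_+^2}+\frac{W_-}{s+\Omega_-^2},\qquad \Omega_\pm=E_i\pm E_j,\tag{2}$$

$$W_+=\frac{\Omega_+[1+n_B(E_i)+n_B(E_j)]}{2E_iE_j},\qquad W_-=\frac{\Omega_-[n_B(E_j)-n_B(E_i)]}{2E_iE_j}.$$

Both weights are non-negative, and their sum is $\kappa_{ij}=C_i+C_j$. At the zero Matsubara mode the bubble equals

$$\beta_{ij}=\frac{C_j-C_i}{E_i^2-E_j^2}>0,$$

defined by continuity when the energies coincide.

For $t\ge0$ put $e(s;t)=s/(s+t)$, with $e(0;t)=0$ also for $t=0$. This convention accounts for the Landau term at zero frequency. Division of polynomials in (2) gives, with indices suppressed,

$$\frac1{b(s)}=\frac s\kappa+r(s),\qquad r(s)=\frac1\beta+a\,e(s;t_0),\tag{3}$$

$$t_0=\frac{\beta(E_i^2-E_j^2)^2}{\kappa},\qquad \kappa a=2(E_i^2+E_j^2)-t_0-\frac\kappa\beta .$$

For $E_i\neq E_j$ the zero of $b$ lies at $s=-t_0$, with $\Omega_-^2\le t_0\le\Omega_+^2$, and $\kappa a=(\Omega_+^2-t_0)(t_0-\Omega_-^2)/t_0$. Hence $a\ge0$, and by continuity this also holds for equal energies. At $T=0$ one has $a=0$. For $s\ne0$ one has $r_{ii}=2E_i^2/C_i$.

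### 2.3 Flow equations

Following [4], we separate the static part of the two-point functions,

$$\Gamma_i(s)=m_i^2+\Delta_i(s),\qquad \Delta_i\big|_{k=\Lambda}=s .$$

With LPA lines and vertices, the tadpoles are absorbed by the flow of $m_i^2$, and

$$-\partial_k\Delta_\sigma=\frac\nu2\left[g_\sigma^2(\beta-b)_{\sigma\sigma}+ng^2(\beta-b)_{\pi\pi}\right],\qquad -\partial_k\Delta_\pi=\nu g^2(\beta-b)_{\sigma\pi}.\tag{4}$$

This is the truncation of [1] written for a sharp cutoff.

The choice of cutoff matters. With the flat regulator of [1] and constant masses, an integration by parts replaces the weight $\nu g^2$ by $\partial_k(k^3g^2)/6\pi^2$, which can be negative. It also adds a pole of negative weight at the ultraviolet threshold.

## 3. The O(N) model

We first introduce the self-consistent closure without quarks. Its rule is to treat one line of each loop as soft. Vertices with soft pion legs are fixed by symmetry, while those with soft sigma legs keep their LPA values.

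Transverse field derivatives of $\Gamma_{ab}=\Gamma_\pi\delta_{ab}+(\Gamma_\sigma-\Gamma_\pi)\phi_a\phi_b/\phi^2$ give the $\sigma\pi\pi$ vertex with a soft pion,

$$D=\frac{\Gamma_\sigma-\Gamma_\pi}{\phi}=g+\frac X\phi,\qquad X=\Delta_\sigma-\Delta_\pi .\tag{5}$$

They also give the pion tadpole contributions to $-\nu^{-1}\partial_k\Delta_\sigma$ and $-\nu^{-1}\partial_k\Delta_\pi$, which are respectively

$$\frac{nC_\pi}{2\phi}\Delta_\sigma'-\frac{nC_\pi X}{\phi^2},\qquad \frac{nC_\pi}{2\phi}\Delta_\pi'+\frac{C_\pi X}{\phi^2}.\tag{6}$$

The derivative terms become part of a total derivative along the curve

$$\frac{d\phi_k^2}{dk}=n\nu\,C_\pi(k,\phi_k),\qquad \phi_{k_0}=\sigma_0 .\tag{7}$$

Such characteristics are familiar from the large-$N$ solution of the LPA [15]. Until Sec. 4.5, all coefficients are evaluated at $\phi=\phi_k\ge\sigma_0$.

By (3), bubbles with a constant vertex $V$ are stationary values over auxiliary variables $y$:

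$$-\tfrac12V^2b_{ii}=\operatorname{stat}\Big[\frac{sy^2}{C_i}+2r_{ii}y^2+2Vy\Big],$$

$$-V^2b_{\sigma\pi}=\operatorname{stat}\Big[\frac{sy_1^2}{C_\sigma}+\frac{sy_2^2}{C_\pi}+r_{\sigma\pi}(y_1+y_2)^2+2V(y_1+y_2)\Big].$$

We associate each variable with the soft line whose $C$ divides it. We then replace $s$ by the $\Delta$ of the other line, and $V$ by the vertex belonging to the soft line. Adding the static subtraction and the remainder of (6), and completing squares, we obtain

$$
\begin{aligned}
Q_{\sigma\sigma}&=\frac{\Delta_\sigma y^2}{C_\sigma}+2\Big(r-\frac1\beta\Big)y^2+\frac{(2y+\beta g_\sigma)^2}{2\beta},\\
Q_{\pi\pi}&=\frac{\Delta_\pi}{C_\pi}\Big(y-\frac{C_\pi}{\phi}\Big)^2+2\Big(r-\frac1\beta\Big)y^2+\frac{(2y+\beta g)^2}{2\beta}+\Delta_\sigma\Big(\frac{2y}{\phi}-\frac{C_\pi}{\phi^2}\Big),\\
Q_{\sigma\pi}&=\frac{\Delta_\pi y_1^2}{C_\sigma}+\frac{\Delta_\sigma}{C_\pi}\Big(y_2+\frac{C_\pi}{\phi}\Big)^2+\Big(r-\frac1\beta\Big)(y_1+y_2)^2\\
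&\quad+\frac{(y_1+y_2+\beta g)^2}{\beta}-\Delta_\pi\Big(\frac{2y_2}{\phi}+\frac{C_\pi}{\phi^2}\Big).
\end{aligned}\tag{8}
$$

In each form, $r$ and $\beta$ carry the indices of that form. Our truncation is defined by

$$-\frac{d\Delta_\sigma}{dk}=\nu\,[\operatorname{stat}Q_{\sigma\sigma}+n\operatorname{stat}Q_{\pi\pi}+q_\sigma],\qquad -\frac{d\Delta_\pi}{dk}=\nu\,[\operatorname{stat}Q_{\sigma\pi}+q_\pi].\tag{9}$$

The quark terms $q_i$ vanish in the O(N) model. For $s\neq0$ the stationary values are

$$
\begin{aligned}
\operatorname{stat}Q_{\sigma\sigma}&=\frac{\beta g_\sigma^2}2-\frac{C_\sigma g_\sigma^2}{\Delta_\sigma+4E_\sigma^2},\\
\operatorname{stat}Q_{\pi\pi}&=\frac{\beta g^2}2-\frac{C_\pi D^2}{\Delta_\pi+4E_\pi^2}-\frac{C_\pi X}{\phi^2},\\
\operatorname{stat}Q_{\sigma\pi}&=\beta g^2-\frac{C_\sigma\Delta_\sigma g^2+C_\pi\Delta_\pi D^2+rC_\sigma C_\pi X^2/\phi^2}{R}+\frac{C_\pi X}{\phi^2},
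\end{aligned}\tag{10}
$$

where $R=\Delta_\sigma\Delta_\pi+r(C_\sigma\Delta_\sigma+C_\pi\Delta_\pi)$.

Setting $\Delta_i=s$ on the right returns (4), so the scheme is exact at one loop. Beyond one loop, the two-pion denominator vanishes at $\Delta_\pi=-4E_\pi^2$, while the pion pole lies at $\Delta_\pi=-m_\pi^2$. To the extent that $\Delta_\pi$ is linear in $s$, the threshold at $k\to0$ is therefore twice the pole mass. In (4) it is twice the curvature mass, a mismatch discussed in [4].

### 3.1 Spectral functions at large N

Take $U_\Lambda=\frac12m_\Lambda^2\phi^2+\frac14\lambda\phi^4$, with $n\lambda$ and $\phi^2/n$ fixed, and keep the leading order in $1/n$. Differentiating (1) shows that $m_\pi^2=M^2$ is constant along (7). Hence

$$M^2=m_\Lambda^2+\lambda\Big(\sigma_0^2+n\int_{k_0}^\Lambda\! dk\,\nu C_\pi\Big).$$

One more differentiation shows that $\gamma_0=g/\phi$ obeys $d\gamma_0/dk=\frac n2\nu\beta_{\pi\pi}\gamma_0^2$.

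The pion flow and the $\sigma\sigma$ term in (9) are $O(1/n)$, so $\Delta_\pi=s$. Write $\Delta_\sigma=s+\phi^2(\gamma-\gamma_0)$, so that $D=\phi\gamma$. The derivative of $\phi_k^2$ cancels the term $nC_\pi X/\phi^2$. What remains is $d\gamma/dk=\frac n2\nu b_{\pi\pi}(s)\gamma^2$, with $\gamma=2\lambda$ at $k=\Lambda$. Therefore

$$\Gamma_\pi=s+M^2,\qquad \Gamma_\sigma=s+M^2+\frac{2\lambda\sigma_0^2}{1+n\lambda\int_{k_0}^\Lambda dk\,\nu\,b_{\pi\pi}(s)} .\tag{11}$$

This is the exact large-$N$ solution at any temperature. Equation (4), being linear in $b$, does not sum this chain of bubbles.

## 4. In-medium spectral functions

We now add quarks with Yukawa coupling $h$, degeneracy $d=2N_cN_f$ and energy $E_\psi=\sqrt{k^2+h^2\phi^2}$. The bracket in (1) acquires the term $-d\,[E_\psi+T\sum_\pm\ln(1+e^{-(E_\psi\pm\mu)/T})]$. The Pauli blocking factor

$$F=\frac{\sinh(E_\psi/T)}{\cosh(E_\psi/T)+\cosh(\mu/T)}$$

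is positive and increases with $E_\psi$. The quark loops of one shell, minus their static values, are

$$q_\pi=\frac{dh^2F}{E_\psi}\,e(s;4E_\psi^2),\qquad q_\sigma=\frac{dh^2k^2F}{E_\psi^3}\,e(s;4E_\psi^2)+\frac{dh^4\phi^2}{E_\psi^2}\frac{\partial F}{\partial E_\psi}\,e(s;0).\tag{12}$$

All their coefficients are non-negative.

### 4.1 Results

**Theorem 1.** *Assume (A), and let either $T>0$ with arbitrary $\mu$, or $T=\mu=0$. For every $s\notin(-\infty,0]$, the flow (9) has a unique solution on $[k_0,\Lambda]$, holomorphic in $s$. At $k=k_0$ the following hold.*

*(i) Positivity and sum rule. There are finite positive measures $\tau_i$ and probability measures $\varrho_i$ on $[0,\infty)$ such that*

$$\Gamma_i(s)=s+m_i^2+\int e(s;t)\,\tau_i(dt),\qquad \frac1{\Gamma_i(s)}=\int\frac{\varrho_i(dt)}{s+t}.\tag{13}$$

*(ii) Thermodynamic consistency. At the zero Matsubara mode, $\Gamma_i=m_i^2$ solves the flow. Moreover, $\int\varrho_\sigma(dt)/t\le1/m_\sigma^2$. In the vacuum this is an equality, and the measures $\tau_i$ vanish near $t=0$.*

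*(iii) Goldstone theorem. For $s>0$,*

$$c/\sigma_0+s\le\Gamma_\pi(s)\le c/\sigma_0+Ks .$$

*Thus $\int\varrho_\pi(dt)/t=\sigma_0/c$ for $c>0$. For $c=0$ there is a massless pole of weight at least $1/K$.*

*(iv) Parity doubling. Let $\sigma_0\to0$ at fixed $T$ and $\mu$, with (A) holding on a fixed region. Then $\Gamma_\sigma(s)-\Gamma_\pi(s)\to0$ for every $s$ off the cut.*

The spectral functions of [1] are $\rho_i(\omega)\,d\omega^2=\varrho_i(dt)$ at $t=\omega^2$, so (13) excludes negative weight as well as complex and tachyonic poles. Any deficit in the sigma sum rule in (ii) is a non-negative Landau weight at zero frequency.

The proof uses (A) but not (1). It therefore also applies to flat-regulator potentials satisfying (A), whose phase diagram is left unchanged.

### 4.2 Existence and positivity

Fix $s$, put $\alpha=\frac12\arg s$, and write $\hat z=e^{-i\alpha}z$. The numbers $z=1$, $s$ and $e(s;t)$ have arguments between $0$ and $2\alpha$, so they satisfy $\operatorname{Re}\hat z\ge|z|\cos\alpha>0$. Also $|e(s;t)|\le1/\cos\alpha$. We work in the open set

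$$\mathcal O=\{\operatorname{Re}\hat\Delta_\sigma>0,\ \operatorname{Re}\hat\Delta_\pi>0\},$$

which contains the initial data.

By (3), (8) and (12), the bracket in the equation for $\Delta_i$ is the stationary value $\Phi_i$ of a form

$$Q(y)=\sum_m z_m\,\ell_m(y)^2+\Delta_i\,v(y),\qquad z_m\in\{\Delta_\sigma,\ \Delta_\pi,\ 1,\ e(s;t)\}.$$

Here $y$ has two components, and $\ell_m$ and $v$ are affine with real coefficients. It is essential that the one term which is not a square multiplies $\Delta_i$ itself.

In $\mathcal O$, the real part of $e^{-i\alpha}$ times the Hessian is positive definite. The stationary point $y_*$ is therefore unique and holomorphic in $\Delta$ and $s$, and the flow has a unique local solution. Define

$$Q(y,y')=\sum_m z_m\ell_m(y)\ell_m(y')+\Delta_i\,v\big(\tfrac12(y+y')\big).$$

Stationarity means that $Q(y_*,y')$ does not depend on $y'$, so that

$$\Phi_i=Q(y_*,y')\quad\text{for all }y'.\tag{14}$$

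**Lower bound.** Choose $y'=\bar y_*$. The squares become absolute squares and $v$ becomes real. Now insert $\Delta_j=s+(\Delta_j-s)$. In the coefficient of $s$, the $1/\phi$ terms of (8) cancel and leave a sum of terms $|y|^2/C$. Hence $u_j=\operatorname{Re}(\hat\Delta_j-\hat s)$ satisfies

$$-\frac{du_i}{dk}=\sum_jP_{ij}u_j+J_i,\qquad J_i\ge0,\qquad P_{ij}\ge0\ \text{ for } i\neq j,$$

with real continuous coefficients. Such a linear system preserves non-negativity. Since $u_i(\Lambda)=0$,

$$\operatorname{Re}\hat\Delta_i\ge\operatorname{Re}\hat s .\tag{15}$$

For $\operatorname{Im}s>0$ the imaginary parts of $1$, $s$ and $e(s;t)$ are non-negative. The same argument then gives $\operatorname{Im}\Delta_i\ge\operatorname{Im}s$.

**Upper bound.** The flow is of Riccati type, so we must exclude blow-up. For $\operatorname{Re}\hat z>0$ let

$$\mathcal N(z)=\frac{|z|^2}{\operatorname{Re}\hat z}=\max_{\zeta\in\mathbb C}\left[2\operatorname{Re}(\zeta\hat z)-|\zeta|^2\operatorname{Re}\hat z\right]\ge|z| .\tag{16}$$

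Let $\zeta$ be the maximizer for $z=\Delta_i$, and write $\mathcal N_i=\mathcal N(\Delta_i)$. Then $\zeta\hat\Delta_i=|\zeta|^2\operatorname{Re}\hat\Delta_i=\mathcal N_i$, and

$$-\frac1\nu\frac{d\mathcal N_i}{dk}=2\operatorname{Re}(\zeta\hat\Phi_i)-|\zeta|^2\operatorname{Re}\hat\Phi_i .$$

We use (14) with $y'=0$ in the first term and with $y'=\bar y_*$ in the second. The $m$-th square then contributes

$$2\ell_m(0)\operatorname{Re}\big(\zeta\ell_m(y_*)\hat z_m\big)-|\zeta\ell_m(y_*)|^2\operatorname{Re}\hat z_m\le\mathcal N(z_m)\,\ell_m(0)^2,$$

by (16). The affine term contributes exactly

$$\mathcal N_i\left[2v(\tfrac12\operatorname{Re}y_*)-v(\operatorname{Re}y_*)\right]=\mathcal N_i\,v(0).$$

The unknown $y_*$ has dropped out. Reading off the values at $y=0$ from (8), we find

$$-\frac{d\mathcal N_\sigma}{dk}\le\frac{n\nu C_\pi}{\phi^2}(\mathcal N_\pi-\mathcal N_\sigma)+\frac{K}{\cos^2\alpha},\qquad -\frac{d\mathcal N_\pi}{dk}\le\frac{\nu C_\pi}{\phi^2}(\mathcal N_\sigma-\mathcal N_\pi)+\frac{K}{\cos^2\alpha}.$$

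Here $K$ bounds only the terms $\nu\beta g^2$, $\nu\beta g_\sigma^2$ and the quark coefficients, and contains no factor $1/\phi$. For the larger of the two $\mathcal N_i$, the first term on the right is non-positive. Integration gives

$$|\Delta_i|\le\frac{|s|+K}{\cos^2\alpha}.\tag{17}$$

By (15) and (17), the solution stays in a compact subset of $\mathcal O$, so it exists down to $k_0$. It is holomorphic in $s$ because the right-hand side and the initial data are.

**Spectral representation.** We use two standard facts [16, Theorems 6.2 and 7.3]. Let a function be holomorphic off $(-\infty,0]$, non-negative on $(0,\infty)$, and have non-negative imaginary part for $\operatorname{Im}s>0$. Then it has the form $As+\int e(s;t)\,\tau(dt)$ with $A\ge0$ and $\tau\ge0$. If it is non-zero, its reciprocal has the form $A'+\int\varrho(dt)/(s+t)$ with $A'\ge0$ and $\varrho\ge0$.

The function $\Delta_i-s$ meets these conditions and lies in $[0,K]$ for $s>0$. Thus $A=0$ and $\tau_i$ is finite. Since $m_i^2\ge0$, the second fact applies to $\Gamma_i$. The limit $s/\Gamma_i\to1$ as $s\to\infty$ forces $A'=0$ and gives $\varrho_i$ total mass one. This proves (i).

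The continuation from the non-zero Matsubara frequencies is unique, as required by Baym and Mermin [17]. Indeed, $p_0^{-1}\int e(p_0^2;t)\,\tau(dt)$ is bounded in every half-plane $\operatorname{Re}p_0\ge\epsilon>0$, and is therefore determined by these values.

### 4.3 Static limit and Goldstone pole

At the zero mode we have $r=1/\beta$ and $q_i=0$. For $\Delta_i=0$, each form in (8) is a perfect square with stationary value zero, so $\Gamma_i=m_i^2$ solves the flow. The inequality in (ii) follows from $\Delta_\sigma\ge0$ for $s>0$ on letting $s\downarrow0$ in (13).

For $s>0$ the stationary values are minima over real $y$, so any trial point gives an upper bound. In $Q_{\sigma\pi}$ choose

$$y_1=C_\sigma/\phi,\qquad y_2=-C_\pi/\phi .$$

The definitions of $\beta$ and $g$ give $\beta g=(C_\pi-C_\sigma)/\phi$. Both the term containing $\Delta_\sigma$ and the square $(y_1+y_2+\beta g)^2$ therefore vanish. Using $t_0=\beta\phi^2g^2/\kappa$, we obtain

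$$\operatorname{stat}Q_{\sigma\pi}\le\frac{\kappa\Delta_\pi}{\phi^2}+\frac{a\beta^2g^2s}{s+t_0}\le\frac{\kappa}{\phi^2}\,(\Delta_\pi+a\beta s).$$

Since also $q_\pi\le Ks$, Grönwall's inequality gives $\Delta_\pi\le Ks$. Together with (15) and (13), this proves (iii).

In the vacuum, $a=0$ and $q_\sigma\le Ks$. Choosing $y=-\beta g_\sigma/2$ in $Q_{\sigma\sigma}$ and $y=-\beta g/2$ in $Q_{\pi\pi}$ gives $-d\Delta_\sigma/dk\le K(\Delta_\sigma+\Delta_\pi+s)$. Hence $Z_i=\Delta_i/s$ lies in $[1,K]$ for all $s>0$, which gives the equality in (ii).

Finally, the vacuum expressions (10) and (12) vanish at $s=0$ after the substitution $\Delta_i=sZ_i$. The equations for $Z_i$ are therefore holomorphic near $s=0$ and $Z\in[1,K]^2$. By continuous dependence on $s$, their solution exists on the whole flow interval at $s=0$, and then also in a disc around $s=0$. Thus $\tau_i$ has no weight near zero, which completes (ii).

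### 4.4 Parity doubling

Fix $s>0$, and allow constants in this subsection to depend on $s$. The bounds $s\le\Delta_i\le s+K$ are uniform as $\sigma_0\to0$. The ratio $g/\phi$ is bounded because $U_k$ is smooth and even. Hence $D^2=X^2/\phi^2+O(1)$.

Subtracting the two equations (9) and using (10) gives

$$-\frac{dX}{dk}=-\frac{\nu C_\pi}{\phi^2}\,\chi X+O(1),\qquad \chi=n\,\frac{\Delta_\sigma+4E_\pi^2}{\Delta_\pi+4E_\pi^2}+\frac{\Delta_\pi(\Delta_\pi+r_{\sigma\pi}\kappa_{\sigma\pi})}{R}.$$

Here $\chi\ge n\chi_0$ for some $\chi_0>0$ independent of $\sigma_0$. By (7), $n\nu C_\pi/\phi^2=d\ln\phi_k^2/dk$. Since $X(\Lambda)=0$, it follows that

$$|X(k_0)|\le K\int_{k_0}^\Lambda dk\,\Big(\frac{\sigma_0}{\phi_k}\Big)^{2\chi_0}.$$

The integrand is at most one. It tends to zero for every $k>k_0$, because $\phi_k^2\ge(k^3-k_0^3)/K$. Thus $X(k_0)\to0$.

Also $m_\sigma^2-m_\pi^2=\sigma_0g\to0$. The bound (17) and Vitali's theorem extend the convergence to all $s$ off the cut. This proves (iv) and completes the proof of Theorem 1. ∎

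### 4.5 Fully dressed lines

The flow (9) dresses the lines at the external frequency. A complementary scheme keeps the LPA vertices and inserts the full frequency dependence of the lines, as done in the vacuum in [4].

Let $T>0$, $\phi=\sigma_0$ and $s_l=(2\pi lT)^2$, and set

$$G_i(l)=\frac1{E_i^2+\Delta_i(s_l)},\qquad B_{ij}(l)=T\sum_{m\in\mathbb Z}G_i(m)\,G_j(l-m).$$

In (4), replace $(\beta-b)_{ij}$ by $B_{ij}(0)-B_{ij}(l)$ and add the quark terms $\nu q_i$.

**Theorem 2.** *Under (A), this flow has exactly one solution for which $x_i(l)=\Delta_i(s_l)-s_l$ is bounded and non-negative. It satisfies $\Gamma_i(0)=m_i^2$ and has the representation (13). Iteration starting from the LPA lines converges to it uniformly in $k$ and $l$, with error at most $K^{j+1}/j!$ after $j$ steps. The spectral measures $\varrho_i$ converge weakly.*

*Proof.* Let $\mathcal C_L$ be the set of sequences $\int e(s_l;t)\,\tau(dt)$ with $\tau\ge0$ of mass at most $L$. It is convex. It is also closed, by vague compactness of the measures, since $e(s_l;\cdot)$ is continuous and vanishes at infinity.

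If $x_i\in\mathcal C_L$, the facts quoted in Sec. 4.2 give

$$G_i(l)=\int[1-e(s_l;t)]\,\xi_i(dt),\qquad \xi_i\ge0 .$$

An atom of $\xi_i$ at $t=0$ supplies the non-negative excess at the zero mode.

By (2), the convolution of two sequences $1-e(s_l;t)$ is a non-negative combination of such sequences. This includes $t=0$, where the sequence is $\delta_{l0}$. It is the bosonic counterpart of the positivity of dressed second-order diagrams [13].

Hence $B_{ij}$ has the same form as $G_i$, with total mass $B_{ij}(0)$. This mass is at most $\beta_{ij}$, because $x_i\ge0$. Therefore $B_{ij}(0)-B_{ij}(\cdot)\in\mathcal C_{\beta_{ij}}$. By (12), the integrated flow then keeps all iterates in one set $\mathcal C_K$.

For non-negative sequences, $|\delta G_i(m)|\le\|\delta x\|_\infty/(E_i^2+s_m)^2$, so $\|\delta B_{ij}\|_\infty\le K\|\delta x\|_\infty$. Picard's estimate gives existence, uniqueness and the stated rate, with the limit in $\mathcal C_K$. The representation (13) follows as before.

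The Matsubara values determine $\tau_i$, so the measures $\tau_i$ of the iterates converge vaguely. The continued propagators then converge for $s>0$. Since they are transforms of probability measures, as is their limit, the $\varrho_i$ converge weakly. ∎

Each iteration adds spectral weight at sums and differences of the energies carried by the two lines. This generates multi-meson cuts such as $\pi^*\to\sigma\pi\to3\pi$ and the corresponding thermal scattering processes.

## 5. Summary and Outlook

We have extended the FRG calculation of spectral functions to two self-consistent truncations at finite temperature and density. In both, global existence, positivity, the spectral sum rule and the absence of complex poles are proved for every regular input potential, with no restriction on the couplings. The flow (9) also has a frequency-dependent vertex, a real-frequency Goldstone pole, parity doubling and the exact large-$N$ limit.

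Both schemes remain truncations, and we have not evaluated them numerically. The spatial cutoff breaks Lorentz invariance, the quark lines are undressed, and the frequency dependence is not fed back into the potential. Because (9) treats one line as soft, it places three-meson cuts at two-meson thresholds. The scheme of Sec. 4.5 avoids this, but has static vertices and guarantees only the static Goldstone theorem.

Combining the advantages of the two schemes in one flow remains open. So does the extension to finite spatial momentum, which is needed for transport coefficients.
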